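# Hotelling's $T^2$ in growing dimension without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the classical $F$ calibration of Hotelling's statistic survives skewness in growing dimension. For data with iid entries and $p\asymp n$, we give an explicit condition on the entry law. It is sufficient under finite variance and necessary under an $L^2\log L$ moment. For dependent coordinates with bounded third moments, the calibration is uniformly valid if and only if $p=o(n^{2/3})$, and we find the sharp exponent for every moment order $q>2$. Both results follow from a central limit theorem for the continuous-updating Anderson–Rubin statistic that needs neither symmetry nor independent coordinates. The main tool is a positive kernel used by Wang and Zhou in fixed dimension.

## 1. The problem and the results

Let $X_1,\dots,X_n$ be independent copies of a centered vector $X\in\mathbb R^p$ with nonsingular covariance. Its law may depend on $n$. Throughout,
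$$p=p_n\to\infty,\qquad \limsup p/n<1 .$$
Let $P$ be the orthogonal projection of $\mathbb R^n$ onto the column space of the $n\times p$ data matrix. Put
$$Q=\mathbf 1^\top P\mathbf 1=\Big(\sum X_i\Big)^{\!\top}\Big(\sum X_iX_i^\top\Big)^{\!\dagger}\Big(\sum X_i\Big),\qquad \hat\sigma^2=2\sum_{i\ne j}P_{ij}^2,\qquad \sigma^2=\mathbb E\hat\sigma^2 .$$
Hotelling's statistic is $T^2=(n-1)Q/(n-Q)$. We set $T^2=0$ if the sample covariance is singular. In econometrics, $Q$ is the continuous-updating Anderson–Rubin statistic for $p$ moment conditions.

Let $\varepsilon_n$ be the Kolmogorov distance between $\frac{n-p}{p(n-1)}T^2$ and $F_{p,n-p}$. It vanishes for Gaussian data. The question is when $\varepsilon_n\to0$.

### Previous results

**Fixed dimension.** Giné, Götze and Mason [GGM] answered the question for $p=1$, and Wang and Zhou [WZ] for every fixed $p$. Sharp error bounds for fixed $p$ are in [LSSX].

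**Iid entries.** Suppose the coordinates are independent copies of $\xi$. Pan and Zhou [PZ] treated $p\asymp n$ under a fourth moment. Li, Pan and Zhou [LPZ] asked which entry laws give $\varepsilon_n\to0$, and answered this for symmetric laws. For nonsymmetric laws, when $p/n$ has a limit in $(0,1)$, they proved that $u^{5/2}\mathbb P(|\xi|>u)\to0$ is sufficient. They also showed that centered Pareto laws of index in $(2,5/2]$ fail, whereas a family with balanced tails of index in $(12/5,5/2]$ succeeds. A characterization remained open.

**Dependent coordinates.** Boot and Ligtenberg [BL] proved $(Q-p)/\hat\sigma\Rightarrow N(0,1)$, allowing $p\asymp n$, for symmetric observations. They describe the behavior without symmetry as unknown; the difficulty was pointed out by Newey and Windmeijer [NW]. The nonsymmetric results known to me, for this statistic and the closely related empirical likelihood ratio, need $p=o(n^{1/2})$ or less. For example, [HMV] assumes $p^3/n\to0$ for bounded coordinates, and [CPQ] reaches $p=o(n^{1/2})$ in a linear factor model.

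### New results

**Theorem A (iid entries).** Let the coordinates of $X$ be independent copies of a fixed $\xi$ with mean $0$ and variance $1$. Let $p\asymp n^\gamma$ with $0<\gamma\le1$. With $\xi'$ an independent copy of $\xi$, put
$$\kappa(s)=\mathbb E\,\frac{\xi\xi'}{s+\xi^2+\xi'^2}.$$
If
$$s^{2+\gamma/2}\kappa(s)\to0\qquad(s\to\infty),\tag{1.1}$$
then $\varepsilon_n\to0$. If $\mathbb E\,\xi^2\log(1+|\xi|)<\infty$, then (1.1) is also necessary.

Condition (1.1) depends only on the tail imbalance $\Delta(u)=\mathbb P(\xi>u)-\mathbb P(\xi<-u)$. It holds if $\Delta(u)=o(u^{-2-\gamma/2})$. It fails if $\Delta(u)\sim cu^{-\alpha}$ with $c\ne0$ and $2<\alpha\le2+\gamma/2$. Thus the case $\gamma=1$ contains the sufficient condition of [LPZ] and decides both of their examples.

For $q>2$, let $\mathcal P(q,M)$ be the class of centered laws with nonsingular covariance such that $\mathbb E|\langle v,X\rangle|^q\le M(\mathbb E\langle v,X\rangle^2)^{q/2}$ for all $v$.

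**Theorem B (the sharp dimension).** Put
$$\gamma(q)=\frac{2q-4}{2q-3}\quad(2<q\le3),\qquad \gamma(q)=\frac23\quad(q\ge3).$$
For $M\ge M_0(q)$,
$$\sup_{\mathcal P(q,M)}\varepsilon_n\to0\quad\Longleftrightarrow\quad p=o(n^{\gamma(q)}).$$
If $p/n^{2/3}\to\infty$, there are uniformly sub-Gaussian centered laws on $\{-1,0,1\}^p$ for which the $F$ test rejects the true hypothesis with probability tending to one.

All our statistics are invariant under invertible linear maps, so we normalize $\mathbb EXX^\top=I$. The general theorem uses two assumptions.

- **(U)** The variables $\langle v,X\rangle^2$, over all unit vectors $v$ and all $n$, are uniformly integrable.
- **(S)** For some $c_0\in(0,1]$ and every $k$, $\ \mathbb P\{\lambda_{\min}(\sum_{i\le n-3}X_iX_i^\top)<c_0n\}=O(n^{-k})$.

Assumption (U) bounds $\mathbb P(|\langle v,X\rangle|\ge1/2)$ below uniformly. It therefore implies (S) when $p/n$ is below a small constant, by the small-ball method [KM].

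For iid entries, (S) holds whenever $\limsup p/n<1$. Indeed, by [T], an $m\times p$ matrix with iid entries of a fixed nondegenerate law and $m\ge(1+\epsilon)p$ has least singular value at least $c\sqrt m$ with probability at least $1-e^{-cm}$, for large $m$.

Define
$$\beta=n(n-1)\,\mathbb E[P_{12}\mid X_3,\dots,X_n],\qquad \eta=\mathbb E\beta .$$
Then $\beta\ge0$ by [WZ, Lemma 3.2]. Under (S), $\eta=\mathbb EQ-p+o(1)$.

**Theorem C (general vectors).** Assume (U) and (S).

**(a)** If $\eta=o(\sqrt p)$, then $(Q-p)/\hat\sigma\Rightarrow N(0,1)$.

**(b)** If $(Q-p)/\hat\sigma\Rightarrow N(0,1)$, or if $\varepsilon_n\to0$, then $\beta/\sqrt p\to0$ in probability.

**(c)** Suppose also that $\sup_{|v|=1}\mathbb E\langle v,X\rangle^4$ is bounded. Then $\operatorname{Var}Q=O(p)$, and $(Q-p-\eta)/\hat\sigma\Rightarrow N(0,1)$ whenever $\eta=o(p)$. With no restriction on $\eta$, for every fixed $t$,
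$$\mathbb P\{Q>p+t\hat\sigma\}=\mathbb P\{N(0,1)>t-\eta/\sigma\}+o(1).\tag{1.2}$$

Formula (1.2) gives the asymptotic size of the test of [BL] without symmetry. Under the assumptions of (c), that test is never asymptotically conservative, and it has the correct size exactly when $\eta=o(\sqrt p)$.

We do not treat infinite variance or non-identically distributed observations.

**Method.** The key idea of [WZ] is that, given the other observations, $P_{12}$ is a positive definite kernel in $(X_1,X_2)$. Its conditional mean is therefore a squared Hilbert norm. (The sum-of-squares identity also appears in [LPZ], for their Pareto example.) The moment bounds that accompany it in [WZ] depend on the dimension. We combine the kernel instead with a dimension-free Bessel inequality and a Stein-type equation for the characteristic function.

## 2. The kernel and the two-point formulas

Assume (U) and (S). Constants $c,C$ do not depend on $n$. Put $N=n(n-1)$.

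By (U), there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that, for every random variable $0\le H\le1$,
$$\mathbb E\langle v,X\rangle^2H\le|v|^2\varpi(\mathbb EH),\qquad \mathbb E|X|^2H\le p\,\varpi(\mathbb EH).\tag{2.1}$$
We use the Efron–Stein inequality in the form $\mathbb E|F-\mathbb EF|^2\le\sum_k\mathbb E|F-F_k|^2$, where $F_k$ does not depend on $X_k$.

Consider a subsample of at least $n-3$ observations, with sum $S$ and second-moment matrix $B=\sum X_iX_i^\top$. Call it *good* if $B\ge c_0nI$. In that case put $G=B^{-1}$ and $\theta=GS$. For $x\in\mathbb R^p$ define
$$z=G^{1/2}x,\quad a=|z|^2,\quad d=\frac1{1+a},\quad h=1-d,\quad y=\langle\theta,x\rangle,\quad \delta=1-d(1-y)^2 .$$
On bad subsamples we set $G$, $\theta$ and $d$ equal to zero. By (S), bad events contribute negligibly to the expectation of any variable bounded by a power of $n$. We use this without further comment.

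Since $S^\top GS\le n$ and $\mathbb E|S|^2\le np$,
$$\|G\|\le C/n,\qquad|\theta|\le C,\qquad n\,\mathbb E|\theta|^2\le Cp.\tag{2.2}$$
By the Sherman–Morrison formula, adding $x$ to a good subsample makes the changes
$$G\mapsto G-d\,Gxx^\top G,\qquad\theta\mapsto\theta+(1-y)\,d\,Gx,\qquad S^\top GS\mapsto S^\top GS+\delta.\tag{2.3}$$
Note that $|\delta|\le h+2|y|+y^2$.

Unless stated otherwise, the subsample is $X_3,\dots,X_n$. Let $\Omega$ be the event that it is good, and write $\mathbb E_\Omega[\,\cdot\,]=\mathbb E[\,\cdot\,\mathbf 1_\Omega]$. Let $\mathbb E_*$ be conditional expectation given this subsample. We take $x=X_1$, and primes denote the same quantities at $x'=X_2$. On $\Omega$ put
$$Q_0=S^\top GS,\qquad\zeta=\langle z,z'\rangle,\qquad r=\zeta\sqrt{dd'},\qquad\rho=\sqrt d\,(1-y).$$

Let $\mathsf M=\begin{pmatrix}1+a&\zeta\\ \zeta&1+a'\end{pmatrix}$ and $e=(1-y,1-y')^\top$. By Woodbury's formula, the upper $2\times2$ block of $P$ is $I-\mathsf M^{-1}$, and $Q=Q_0+2-e^\top\mathsf M^{-1}e$. Hence
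$$K:=P_{12}=\frac{\zeta\,dd'}{1-r^2},\qquad Q=Q_0+\delta+\delta'+\Xi,\qquad\Xi=\frac{2r\rho\rho'-r^2(\rho^2+\rho'^2)}{1-r^2}.\tag{2.4}$$
Put
$$K_0=\zeta\,dd'=K(1-r^2),\qquad Z=\zeta^2\{d(1+y^2)+d'(1+y'^2)\}.$$
Since $r^2\le hh'$, we have $1-r^2\ge\max(d,d')$, and so $|K|\le|\zeta|\min(d,d')$. Substitution in (2.4) gives
$$|\delta|+|\delta'|+|\Xi|\le C(1+y^2+y'^2),\tag{2.5}$$
$$K^2(1+|y|)(1+|y'|)\le CZ,\qquad\big|K\Xi-2K^2(1-y)(1-y')\big|\le C|r|Z.\tag{2.6}$$

Define a map into the Hilbert sum of the even tensor powers of $\mathbb R^p$ by
$$\Psi(z)=\bigoplus_{k\ge0}\frac{z^{\otimes2k}}{(1+|z|^2)^{k+1}},$$
and put $\Phi=z\otimes\Psi(z)$ and $m=\mathbb E_*\Phi$. This $\Phi$ is the feature map of [WZ].

**Lemma 1.**

1. We have $\|\Psi\|\le1$. On $\Omega$, $K=\langle\Phi,\Phi'\rangle$ and $\beta=N\|m\|^2$.
2. If $w$ is a random vector with $\mathbb Eww^\top\le\lambda I$ and $H$ is Hilbert-valued, then $\|\mathbb E\,w\otimes H\|^2\le\lambda\,\mathbb E\|H\|^2$. In particular, on $\Omega$,
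$$\|\mathbb E_*[\Phi\,u(x)]\|^2\le\frac Cn\,\mathbb E_*|u(x)|^2\quad\text{for every }u,\qquad\text{and}\qquad\beta\le Cn.\tag{2.7}$$
3. With an absolute constant $C$,
$$\|\Psi(z+u+v)-\Psi(z+u)-\Psi(z+v)+\Psi(z)\|\le C|u||v|.\tag{2.8}$$

*Proof.* (1) A geometric series gives $\langle\Psi(z),\Psi(z')\rangle=dd'/(1-r^2)$. At $z'=z$ this equals $1/(1+2a)$. The formula for $\beta$ follows from the independence of $x$ and $x'$.

(2) For each coordinate $H_j$ in an orthonormal basis,
$$|\mathbb E\,wH_j|^2=\sup_{|v|=1}\big(\mathbb E\langle v,w\rangle H_j\big)^2\le\lambda\,\mathbb EH_j^2.$$
Sum over $j$. For complex $u$, treat the real and imaginary parts separately.

(3) Extend $\Psi$ to complex vectors $\tilde z=z+iw$ by replacing $|z|^2$ with $\tilde z^\top\tilde z$. For $|w|\le1/2$ the series converges, and
$$\|\Psi(\tilde z)\|^{-2}=|1+\tilde z^\top\tilde z|^2-|\tilde z|^4\ge(1-2|w|^2)(1+2|z|^2)\ge\tfrac12 .$$
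Cauchy's estimates now bound all second directional derivatives on $\mathbb R^p$. ∎

**Lemma 2.** We have $cp\le\sigma^2\le2p$ and $\operatorname{Var}\hat\sigma^2\le16p$. If $p=o(n)$, then $\sigma^2\sim2p$.

*Proof.* We have $\hat\sigma^2=2\sum_iP_{ii}(1-P_{ii})\le 2p$. Deleting observation $k$ does not decrease any other diagonal entry of $P$ and does not increase the rank. The other diagonal entries therefore increase by at most $P_{kk}$ in total. So $\hat\sigma^2$ changes by at most $4P_{kk}$, and Efron–Stein gives the variance bound.

If $X_2,\dots,X_n$ is good, then $P_{11}/(1-P_{11})\le|X_1|^2/(c_0n)$. Also $n\mathbb EP_{11}=p+o(1)$. By (2.1), the event $\{|X_1|^2>Lp\}$ contributes at most $p/2$ to this mean when $L$ is large. Off that event, $1-P_{11}\ge(1+L/c_0)^{-1}$. Hence $\sigma^2\ge cp$.

Finally, (2.1) gives $n\mathbb EP_{11}^2\le Cp\,\varpi(p/n)+o(1)$, which proves the last claim. ∎

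For Gaussian data, $Q/n$ has the Beta$(p/2,(n-p)/2)$ law, which is asymptotically normal. Since $T^2$ is an increasing function of $Q$ on nonsingular samples,
$$\varepsilon_n\to0\quad\Longleftrightarrow\quad\frac{Q-p}{\sqrt{2p(1-p/n)}}\Rightarrow N(0,1).\tag{2.9}$$

## 3. A Stein identity

Put
$$W=\frac{Q-p}{\sqrt p},\quad W_0=\frac{Q_0-p}{\sqrt p},\quad b=\frac\beta{\sqrt p},\quad\ell(u)=\min(u^2,|u|),\quad\epsilon_*=\frac n{\sqrt p}\,\mathbb E_*\ell\Big(\frac\delta{\sqrt p}\Big).$$
By (2.2) and (2.5),
$$\mathbb E_\Omega|W-W_0|\le C/\sqrt p.\tag{3.1}$$

**Lemma 3.**

1. $\mathbb E_\Omega\epsilon_*\to0$.
2. The measures $\nu_n(A)=\frac Np\mathbb E_\Omega[Z\mathbf 1_A]$ have bounded mass. For each $\epsilon>0$, $\nu_n(|r|>\epsilon)\to0$. Moreover $\sup_n\nu_n(|y|+|y'|>L)\to0$ as $L\to\infty$.

*Proof.* (1) We have
$$\ell(\delta/\sqrt p)\le C\,\frac{h+y^2}p+C\,\frac{y^2}{\sqrt p}\min\Big(1,\frac{y^2}{\sqrt p}\Big).$$
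Also $\mathbb E_*h\le\operatorname{tr}G\le Cp/n$. Hence (2.1) and (2.2) give $\mathbb E_\Omega\epsilon_*\le Cp^{-1/2}+C\varpi(Cp^{-1/2})$.

(2) By symmetry it suffices to treat the part $\zeta^2d(1+y^2)$ of $Z$. Write $\zeta\sqrt d=\langle v,x'\rangle$ with $v=\sqrt d\,Gx$, so that $|v|^2\le Ch/n$. Integrating first over $x'$ gives
$$N\,\mathbb E_*\zeta^2d(1+y^2)\le Cn\,\mathbb E_*h(1+y^2)\le C\,\mathbb E_*(|x|^2+ny^2).\tag{3.2}$$
The right side has expectation $O(p)$, so the mass is bounded.

Given $x$ and the subsample, the events $\{|r|>\epsilon\}$ and $\{|y'|>L\}$ have probabilities at most $C/(n\epsilon^2)$ and $C/L^2$. Inserting either event in (3.2) gains a factor $\varpi$ of that bound, by (2.1) applied to $x'$. For the event $\{|y|>L\}$, apply (2.1) to $x$ in the last expression of (3.2). ∎

The next lemma shows that a bias of order $o(n)$ has no effect on the limiting variance.

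**Lemma 4.** Let $Y=N\|\mathbb E_*[d^2y\,zz^\top]\|_{\rm HS}^2$. If $\eta=o(n)$, then $\mathbb E_\Omega Y=o(p)$.

*Proof.* Lemma 1(2) gives $Y\le Cn\,\mathbb E_*hy^2\le Cn|\theta|^2\varpi(Cp/n)$. This settles the case $p=o(n)$. By passing to subsequences, we may now assume $p\asymp n$.

Fix $L$. Put $\chi(x)=\mathbf 1\{|x|^2\le Ln\}$ and $\mathcal T(u)=\mathbb E_*[\chi(x)u(x)\,xx^\top]$. By Lemma 1(2), (2.1) and (2.2),
$$\|\mathcal T(u)\|_{\rm HS}^2\le Ln\,\mathbb E_*\chi u^2,\qquad Y\le C\|\mathcal T(d^2y)\|_{\rm HS}^2+Cn\,\varpi(1/L).\tag{3.3}$$
It suffices to prove $\mathbb E\|\mathcal T(d^2y)\|^2_{\rm HS}=o(n)$ for each fixed $L$. A subscript $k\ge3$ will refer to the subsample with $X_k$ also deleted.

*Step 1: replace $d$ by a deterministic function.* Fix $x$ with $|x|^2\le Ln$. On good subsamples, (2.3) gives
$$0\le d(x)-d_k(x)\le\min\{1,\langle G_kx,X_k\rangle^2\},\qquad|G_kx|^2\le CL/n.$$
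By Efron–Stein and (2.1), $\operatorname{Var}d(x)\le CL\,\varpi(CL/n)+o(1)$, uniformly in such $x$.

Put $\bar d(x)=\mathbb E\,d(x)$. Since $y^2$ is uniformly integrable, $\mathbb E[\chi(d^2-\bar d^2)^2y^2]\to0$. By (3.3), we may replace $d$ by $\bar d$.

*Step 2: a deterministic matrix of small trace.* We have $\|\mathcal T(\bar d^2y)\|_{\rm HS}^2=n\,\theta^\top A\theta$, where
$$A=n^{-1}\,\mathbb E\big[\chi\chi'\,\bar d(x)^2\bar d(x')^2\langle x,x'\rangle^2\,xx'^\top\big].$$
This identity holds for every vector $\theta$, so (3.3) gives $0\le A\le LI$. Apply (2.1) in $x'$ with $H=\chi\chi'|\langle x,x'\rangle|/(Ln)$. This yields
$$\operatorname{tr}A\le n^{-1}\,\mathbb E\,\chi\chi'|\langle x,x'\rangle|^3\le L^2n\,\varpi\big((Ln)^{-1/2}\big)=o(n).$$
It remains to show that $\mathbb E\,\theta^\top A\theta\to0$.

*Step 3: the fluctuation of $\theta$.* By (2.3), on good subsamples,
$$\theta-\theta_k=(1-\langle\theta_k,X_k\rangle)\,v_k,\qquad v_k=d_k(X_k)G_kX_k.$$
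The variable $n\,v_k^\top Av_k$ is bounded by $CL$, and its mean is at most $C\operatorname{tr}A/n\to0$. The variables $(1-\langle\theta_k,X_k\rangle)^2$ are uniformly integrable. Efron–Stein therefore gives $\mathbb E|A^{1/2}(\theta-\mathbb E\theta)|^2\to0$.

*Step 4: the mean of $\theta$.* Let $\theta^+$ and $G^+$ belong to the subsample $X_1,X_3,\dots,X_n$. By (2.3), $\mathbb E|\theta^+-\theta|\to0$. By exchangeability,
$$\mathbb E\theta^+=(n-1)\,\mathbb E\,G^+X_1=(n-1)\,\mathbb E_\Omega\big[G^{1/2}\,\mathbb E_*(d\,z)\big]+o(1).$$
The vector $\mathbb E_*(d\,z)$ is the first component of $m$. Hence $|\mathbb E\theta^+|\le C\sqrt{\eta/n}+o(1)\to0$. ∎

**Proposition 5.** For real $\tau$, put $\omega=e^{i\tau\delta/\sqrt p}$. Then
$$\mathbb E\,We^{i\tau W}=\mathbb E_\Omega\Big[e^{i\tau W_0}\Big(b+\frac{2N}{\sqrt p}\,\mathbb E_*\big[\langle m,\Phi\rangle(\omega-1)\big]\Big)\Big]+R_n(\tau)+(1+\tau^2)\,o(1),\tag{3.4}$$
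where the $o(1)$ is uniform in $\tau$, and $|R_n(\tau)|\le C|\tau|$. If $\eta=o(n)$, then for each $\tau$,
$$R_n(\tau)=i\tau\,\frac{\sigma^2}p\,\mathbb Ee^{i\tau W}+o(1).\tag{3.5}$$

*Proof.* We have $Q-\operatorname{rank}P=\sum_{i\ne j}P_{ij}$. Exchangeability and (2.4) give
$$\mathbb E\,We^{i\tau W}=\frac N{\sqrt p}\,\mathbb E_\Omega\big[e^{i\tau W_0}K\omega\omega'\big]+R_n(\tau)+o(1),$$
where
$$R_n(\tau)=\frac N{\sqrt p}\,\mathbb E_\Omega\big[e^{i\tau W_0}K\omega\omega'(e^{i\tau\Xi/\sqrt p}-1)\big].$$
By Lemma 1(1),
$$\mathbb E_*K\omega\omega'=\|m\|^2+2\,\mathbb E_*[\langle m,\Phi\rangle(\omega-1)]+\mathbb E_*[K(\omega-1)(\omega'-1)].$$
The last term has modulus at most $\|\mathbb E_*\Phi(\omega-1)\|^2$. Also
$$|\omega-1|^2\le4(1+\tau^2)\,\ell(\delta/\sqrt p).\tag{3.6}$$
By (2.7), this term contributes at most $C(1+\tau^2)\mathbb E_\Omega\epsilon_*$, which proves (3.4). By (2.6), $|K\Xi|\le CZ$, so Lemma 3(2) gives $|R_n(\tau)|\le C|\tau|$.

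Now fix $\tau$. By Lemma 3(2) and (2.5), each of $r$, $\delta/\sqrt p$, $\delta'/\sqrt p$ and $\Xi/\sqrt p$ tends to zero in $\nu_n$-measure. Bounded convergence under $\nu_n$, together with (2.6), gives
$$R_n(\tau)=\frac{2i\tau N}p\,\mathbb E_\Omega\big[e^{i\tau W_0}K_0^2(1-y)(1-y')\big]+o(1).$$
Next,
$$\mathbb E_*K_0^2(1-y)(1-y')=\big\|\mathbb E_*[d^2zz^\top]-\mathbb E_*[d^2y\,zz^\top]\big\|_{\rm HS}^2,$$
and $N\,\mathbb E_\Omega\|\mathbb E_*d^2zz^\top\|^2_{\rm HS}=N\,\mathbb E_\Omega K_0^2\le Cp$. By Lemma 4 and Cauchy–Schwarz, we may delete the factor $(1-y)(1-y')$.

Bounded convergence under $\nu_n$ then lets us replace $K_0$ by $K$ and $W_0$ by $W$. By exchangeability,
$$R_n(\tau)=\frac{i\tau}p\,\mathbb E[\hat\sigma^2e^{i\tau W}]+o(1).$$
Lemma 2 now gives (3.5). ∎

We bound the cross term in (3.4) by the following consequence of (2.7):
$$\frac N{\sqrt p}\big|\mathbb E_*[\langle m,\Phi\rangle u(x)]\big|\le C\sqrt b\,\Big(\frac n{\sqrt p}\,\mathbb E_*|u|^2\Big)^{1/2}.\tag{3.7}$$

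## 4. Proof of Theorem C

**(a)** Here $\mathbb Eb\to0$. By (3.4)–(3.7) and Lemma 3(1), the function $\varphi_n(\tau)=\mathbb Ee^{i\tau W}$ satisfies
$$\varphi_n'(\tau)=-\tau(\sigma^2/p)\,\varphi_n(\tau)+e_n(\tau),$$
where $e_n\to0$ pointwise and boundedly on compact sets. Integrating gives $\varphi_n(\tau)-e^{-\tau^2\sigma^2/(2p)}\to0$. Lemma 2 completes the proof.

**(b)** By Lemma 2 or (2.9), either hypothesis implies that $W$ is tight and that all its limit laws are symmetric.

For $L\ge1$, let $f_L(w)=(1+w^2/L^2)^{-1/2}$. This is the characteristic function of $g_1g_2/L$, where $g_1,g_2$ are independent standard normal variables. Since $1/f_L$ is 1-Lipschitz, $|f_L(w+u)-f_L(w)|$ is at most $f_L(w)|u|$. It is also at most $\min(1,|u|)$. Hence
$$|f_L(w+u)-f_L(w)|^2\le f_L(w)\,\ell(u).\tag{4.1}$$

Integrate (3.4) in $\tau$ against the law of $g_1g_2/L$. The factor $e^{i\tau W_0}(\omega-1)$ becomes $f_L(W_0+\delta/\sqrt p)-f_L(W_0)$. By (3.7) and (4.1), the cross term has modulus at most
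$$C\sqrt{b\,f_L(W_0)\,\epsilon_*}\le\tfrac12\,b\,f_L(W_0)+C\epsilon_*.$$
Because $b\ge0$ and $f_1\le f_L$, we obtain
$$\tfrac12\,\mathbb E_\Omega[b\,f_1(W_0)]\le\mathbb E[Wf_L(W)]+C/L+o(1).$$
The function $wf_L(w)$ is bounded, continuous and odd, so the expectation on the right tends to zero. Letting $L\to\infty$ gives $\mathbb E_\Omega[b\,f_1(W_0)]\to0$. Since $W_0$ is tight by (3.1), $b\to0$ in probability.

**(c)** With bounded fourth moments, (2.2) gives $n\,\mathbb E_\Omega\delta^2\le Cp$. The same bound holds for a subsample of size $n-1$. Thus $\mathbb E_\Omega\epsilon_*\le C/\sqrt p$, and Efron–Stein with (2.3) gives $\operatorname{Var}Q\le Cp$.

We next show that
$$\mathbb E|\beta-\eta|\le C(1+\sqrt\eta).\tag{4.2}$$
We have $K=K_0(1+r^2)+Kr^4$ and $N\,\mathbb E_*|K|r^4\le N\,\mathbb E_*\zeta^4\le C$. So on $\Omega$, $\beta=V(G,d)^2+O(1)$, where
$$V(G,d)^2=N\big|\mathbb E_*[d(x)\,G^{1/2}x]\big|^2+N\big\|\mathbb E_*[d(x)^2(G^{1/2}x)^{\otimes3}]\big\|^2 .$$
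Delete $X_k$, and write $G_k-G=vv^\top$, so that $|v|^2\le C/n$. We change the two arguments of $V$ in turn.

First, $0\le d-d_k\le\langle v,x\rangle^2$ and $(d^2-d_k^2)\,a\le2(d-d_k)$. Lemma 1(2) gives
$$|V(G,d)-V(G,d_k)|^2\le Cn\,\mathbb E_*\langle v,x\rangle^4\le C/n.$$

Second, $G=G_k^{1/2}(I-uu^\top)G_k^{1/2}$ with $u=\sqrt{d_k(X_k)}\,G_k^{1/2}X_k$. The operator $I-(I-uu^\top)^{\otimes3}$ is at most the sum of the three operators that apply $uu^\top$ to a single tensor factor. Writing $V_k=V(G_k,d_k)$, we get
$$0\le V_k^2-V(G,d_k)^2\le X_k^\top\Lambda_kX_k,$$
where $\Lambda_k\ge0$ is independent of $X_k$ and $\operatorname{tr}\Lambda_k\le CV_k^2/n$. The conditional second moment of the right side is at most $C(\operatorname{tr}\Lambda_k)^2$. As $V_k^2\le Cn$,
$$\mathbb E|V_k-V(G,d_k)|^2\le C\,\mathbb EV_k^2/n^2\le C/n.$$
Efron–Stein now gives $\operatorname{Var}V(G,d)\le C$, and (4.2) follows.

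Suppose $\eta=o(p)$. By (3.6) and (3.7), the cross term in (3.4) is $O((1+|\tau|)\sqrt{\eta/p})$. By (4.2) and (3.1),
$$\mathbb E_\Omega[b\,e^{i\tau W_0}]=(\eta/\sqrt p)\,\mathbb Ee^{i\tau W}+(1+|\tau|)\,o(1).$$
So the characteristic function of $W-\eta/\sqrt p$ satisfies the differential equation of part (a). This proves the central limit theorem.

Formula (1.2) follows along subsequences on which $\eta/\sqrt p$ is bounded. If $\eta/\sqrt p\to\infty$, both sides tend to one, the left side by Chebyshev's inequality. ∎

## 5. Proof of Theorem B

**Sufficiency.** We may assume $q\le3$. Take any sequence of laws in $\mathcal P(q,M)$. Assumption (U) holds, and so does (S), because $p=o(n)$.

We have $|K-K_0|=|K|r^2\le\min(1,|\zeta|)^3\le|\zeta|^q$. Also $\mathbb E_*(d\,x)=-\mathbb E_*(hx)$, because $X$ is centered. Therefore, on $\Omega$,
$$\beta\le Cn\,|\mathbb E_*hx|^2+n^2\,\mathbb E_*|\zeta|^q.$$
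Since $\mathbb E|X|^q\le Cp^{q/2}$, we have $\mathbb E_*|\zeta|^q\le C\,\mathbb E_*|Gx|^q\le Cp^{q/2}n^{-q}$.

The conjugate exponent $q'=q/(q-1)$ is at least $q/2$. So $\mathbb E_*h^{q'}\le\mathbb E_*a^{q/2}\le C(p/n)^{q/2}$. Hölder's inequality in each direction gives $|\mathbb E_*hx|^2\le C(p/n)^{q-1}$. Hence
$$\eta\le Cp^{q-1}n^{2-q}+o(1).$$
This is $o(\sqrt p)$ when $p=o(n^{\gamma(q)})$. Theorem C(a), Lemma 2 and (2.9) give $\varepsilon_n\to0$.

**Necessity.** Put $\lambda=\sqrt{n/p}$ if $q<3$, and $\lambda=1$ if $q\ge3$. Fix $\pi_0\in(0,1/4)$ with $1-3\pi_0>\limsup p/n$, and put $\pi_1=\pi_0\lambda^{-q}$. With independent random signs $\epsilon_j$, let
$$X=\begin{cases}\lambda(1,\epsilon_2,\dots,\epsilon_p)&\text{with probability }\pi_1,\\ -\lambda e_1&\text{with probability }\pi_1,\\ (\epsilon_1,\dots,\epsilon_p)&\text{with probability }1-2\pi_1.\end{cases}$$
This law is centered, and its covariance lies between $I/2$ and $2I$. By Khintchine's inequality it belongs to $\mathcal P(q,M_0(q))$. Assumption (S) follows by applying [T] to the observations of the third type. Since $\beta$ is linearly invariant, we may compute in the present coordinates.

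With probability at least $1/2-o(1)$, the event $\Omega$ holds together with $B_{11}\le8n$ and $\operatorname{tr}B\le8np$. Work on this event.

For $x$ of the first type, $|x|^2=\lambda^2p$ and $a\ge|x|^4/x^\top Bx$. The average of $x^\top Bx$ over the signs is $\lambda^2\operatorname{tr}B$. By Jensen's inequality, the average of $h(x)$ is at least
$$\frac{\lambda^4p^2}{\lambda^2\operatorname{tr}B+\lambda^4p^2}\ge\frac{\lambda^2p}{9n}.$$
For the second type, $h\le C\lambda^2/n$. The third type contributes nothing to $\mathbb E_*(d\,x)$, by symmetry. Thus $|\langle\mathbb E_*(d\,x),e_1\rangle|\ge c\,\pi_1\lambda^3p/n$ for large $n$.

Keeping only the first component of $m$ gives
$$\beta\ge N\,|G^{1/2}\mathbb E_*(d\,x)|^2\ge\frac{N\,\langle\mathbb E_*(d\,x),e_1\rangle^2}{B_{11}}\ge c\,\lambda^{6-2q}\,\frac{p^2}n .$$
The right side equals $cp^{q-1}n^{2-q}$ for $q<3$, and $cp^2/n$ for $q\ge3$. If $p\ne o(n^{\gamma(q)})$, it is at least $c\sqrt p$ along a subsequence. By Theorem C(b), $\varepsilon_n\not\to0$.

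Finally, let $\lambda=1$ and $p/n^{2/3}\to\infty$. Then $\eta/\sqrt p\to\infty$, while $\operatorname{Var}Q=O(p)$ by Theorem C(c). The $F$ test rejects when $Q$ exceeds a level $p+O(\sqrt p)$, so its rejection probability tends to one. ∎

## 6. Proof of Theorem A

Assumption (S) holds by [T]. For (U), split $\xi$ into a bounded centered part and a centered part of small variance.

Put $\mu(t)=\mathbb E\,\xi e^{-t\xi^2}$. Then
$$\kappa(s)=\int_0^\infty e^{-st}\mu(t)^2\,dt,\tag{6.1}$$
so $\kappa$ is continuous, nonnegative and nonincreasing.

On $\Omega$ we have
$$\mathbb E_*|a-\operatorname{tr}G|\le Cn^{-1/4}+C\,\mathbb E\,\xi^2\mathbf 1\{|\xi|>n^{1/4}\}.\tag{6.2}$$
Indeed, the off-diagonal part of $x^\top Gx$ has variance at most $2\|G\|_{\rm HS}^2\le C/n$. For the diagonal part, truncate the coordinates at $n^{1/4}$.

### Reduction to one coordinate

For $\operatorname{Re}s>0$, define
$$\mathbf v(s)=\Big(\mathbb E\,\frac{\xi\,(\xi^2/s)^k}{(1+\xi^2/s)^{k+1}}\Big)_{k\ge0}\in\ell^2 .$$
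For $\operatorname{Re}t\ge0$ we have $\sum_k|t|^{2k}|1+t|^{-2k-2}=(1+2\operatorname{Re}t)^{-1}\le1$. Thus $\mathbf v$ is holomorphic and $\|\mathbf v\|\le1$. For real $s$, summing a geometric series gives
$$\|\mathbf v(s)\|^2=s\,\kappa(s).$$

Work on $\Omega$. Write $x_l$ for the coordinates of $x$, and put $\psi_l=\mathbb E_*[x_l\Psi(z)]$. Then $m=\sum_lG^{1/2}e_l\otimes\psi_l$, so
$$\beta=N\operatorname{tr}(GJ),\qquad J=(\langle\psi_l,\psi_j\rangle)_{l,j\le p}.\tag{6.3}$$

Fix $l$. Put $g=G_{ll}$ and $u=G^{1/2}e_l/\sqrt g$, a unit vector. Note that $c_0n\le1/g\le B_{ll}$. Decompose
$$z=w+(t_0+\sqrt g\,x_l)\,u,\qquad w\perp u,$$
where $(w,t_0)$ is a linear function of the coordinates other than $x_l$. Then $\mathbb E_*ww^\top\le(C/n)I$ and $\mathbb E_*t_0^2\le C/n$.

Put $A_l=1+|w|^2$ and $\mathbf h_l(A)=A^{-1}\mathbf v(A/g)$. For real $A>0$,
$$\|\mathbf h_l(A)\|^2=\frac{\kappa(A/g)}{Ag}.\tag{6.4}$$

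**Lemma 6.** On $\Omega$, $\ \big|\,\|\psi_l\|-\|\mathbb E_*\mathbf h_l(A_l)\|\,\big|\le C/n$.

*Proof.* Let $\tilde\psi=\mathbb E_*[x_l\Psi(w+\sqrt g\,x_lu)]$. Since $x_l$ is centered and independent of $(w,t_0)$,
$$\psi_l-\tilde\psi=\mathbb E_*\,x_l\big[\Psi(z)-\Psi(w+t_0u)-\Psi(w+\sqrt g\,x_lu)+\Psi(w)\big].$$
By (2.8), this has norm at most $C\sqrt g\,\mathbb E_*|t_0|\le C/n$.

Let $\Pi$ be the projection onto the closed span of the orthonormal vectors $u^{\otimes2k}$, $k\ge0$. In this basis, $\Pi\tilde\psi$ is exactly $\mathbb E_*\mathbf h_l(A_l)$. It remains to bound $(I-\Pi)\tilde\psi$.

We have
$$(w+tu)^{\otimes2k}-(tu)^{\otimes2k}=\sum_{j=0}^{2k-1}t^j\,u^{\otimes j}\otimes w\otimes(w+tu)^{\otimes(2k-1-j)}.$$
The terms lie in the mutually orthogonal subspaces $u^{\otimes j}\otimes u^\perp\otimes(\mathbb R^p)^{\otimes(2k-1-j)}$. Move the factor $u^\perp$ to the front in each subspace. This is an isometry, independent of $w$ and $t$, under which
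$$(I-\Pi)\Psi(w+tu)=w\otimes\Theta(w,t)$$
for a Hilbert-valued function $\Theta$.

Since $(I-\Pi)\Psi(tu)=0$ for all $t$, inequality (2.8) gives $\|\Theta(w,t)-\Theta(w,0)\|\le C|t|$ for $w\ne0$. Integrating first over $x_l$, we find that $(I-\Pi)\tilde\psi=\mathbb E_*[w\otimes H(w)]$ with $\|H\|\le C\sqrt g$. By Lemma 1(2), its norm is at most $C/n$. ∎

### Sufficiency

By (6.4) and monotonicity, $\|\mathbf h_l(A)\|^2\le B_{ll}\,\kappa(c_0n)$ for $A\ge1$. By (6.3), $\beta\le Cn\sum_l\|\psi_l\|^2$. Lemma 6 and $\mathbb EB_{ll}\le n$ therefore give
$$\eta\le Cn^2p\,\kappa(c_0n)+C.$$
Under (1.1) this is $o(\sqrt p)$, so Theorem C(a) applies.

By (2.9), it remains to show that $\sigma^2\sim2p(1-p/n)$. For $\gamma<1$ this follows from Lemma 2. For $\gamma=1$, use the identity $P_{11}-P_{22}=(d'-d)/(1-r^2)$. This tends to zero in probability, by (6.2) and $\mathbb E_*r^2\le C/n$. Consequently
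$$2p(1-p/n)-\sigma^2=(n-1)\,\mathbb E(P_{11}-P_{22})^2+o(1)=o(n).$$

### Necessity

Assume the logarithmic moment condition, and suppose that (1.1) fails.

*Step 1: choice of scales.* We use Pólya's peak argument. Take $t_j\to\infty$ with $t_j^{2+\gamma/2}\kappa(t_j)\ge c$. Let $s_j$ maximize $s^3\kappa(s)$ on $[1,t_j]$. Then $s_j^3\kappa(s_j)\ge c\,t_j^{1-\gamma/2}$. It follows that
$$s_j\to\infty,\qquad\kappa(s_j)\ge c\,s_j^{-2-\gamma/2},\qquad\kappa(s)\le(s_j/s)^3\kappa(s_j)\quad(1\le s\le s_j).$$
Work along the sample sizes $n=\lfloor s_j/(2+2/c_0)\rfloor$, and put $V^2=n\,\kappa(s_j)$. Then
$$V^2\ge c\,n^{-1-\gamma/2}\ge c\,n^{-3/2}.\tag{6.5}$$

*Step 2: a lower bound for $\|\psi_l\|$.* Work on $\Omega$, and let $l$ satisfy $B_{ll}\le2n$. Put $\bar A=1+\operatorname{tr}G\le1+1/c_0$. Then $\bar A/g\le s_j$. By (6.4) and Step 1,
$$\|\mathbf h_l(\bar A)\|\ge cV,\qquad\|\mathbf h_l(A)\|\le CV\quad\text{for real }A\ge\tfrac12 .$$
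On $\operatorname{Re}A>1/2$, the function $\mathbf h_l$ is holomorphic and bounded by $2$, which is at most $nV$ for large $n$.

Fix a real $A_0\ge1$. Apply the two-constants theorem to the upper and lower halves of the disc $|A-A_0|<1/2$. The harmonic measure of the semicircle at $A$ is $O(|A-A_0|)$, so
$$\|\mathbf h_l(A)\|\le CV\,n^{C|A-A_0|}.$$
Cauchy's estimate on the circle of radius $1/\log n$ gives $\|\mathbf h_l'(A_0)\|\le CV\log n$.

We have $A_l=1+a-\langle z,u\rangle^2$. By (6.2) and the logarithmic moment, $\mathbb E_*|A_l-\bar A|=o(1/\log n)$. Hence $\|\mathbb E_*\mathbf h_l(A_l)-\mathbf h_l(\bar A)\|=o(V)$. Lemma 6 and (6.5) now give $\|\psi_l\|\ge cV$.

By the law of large numbers, at least $p/2$ indices satisfy $B_{ll}\le2n$ with probability tending to one. Thus, with probability tending to one,
$$\sum_l\|\psi_l\|\ge c\,pV.\tag{6.6}$$

*Step 3: from the $\psi_l$ to $\beta$.* With heavy tails, $\|B\|$ need not be $O(n)$. We use instead
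$$\Gamma^2=\max_{\epsilon\in\{\pm1\}^p}\epsilon^\top B\epsilon .$$
Let $Y_1,\dots,Y_p\in\mathbb R^{n-2}$ be the independent columns of the subsample's data matrix. Then $\Gamma=\sup_{|v|=1}\sum_l|\langle v,Y_l\rangle|$. Symmetrization and contraction [LT] give
$$\mathbb E\Gamma\le p+C\,\mathbb E\Big|\sum_l\epsilon_lY_l\Big|\le C\sqrt{np},$$
where the $\epsilon_l$ are independent random signs.

By Cauchy–Schwarz, every $U\in\mathbb R^p$ satisfies $(\sum_l|U_l|)^2\le\Gamma^2\,U^\top GU$. Average this over $U\sim N(0,J)$, as in the proof of the little Grothendieck inequality. The result is
$$\frac2\pi\Big(\sum_l\|\psi_l\|\Big)^2\le\Gamma^2\operatorname{tr}(GJ).$$
Combine this with (6.3), (6.5), (6.6) and Markov's inequality for $\Gamma$. With probability at least $1/2$,
$$\beta\ge c\,npV^2\ge c\,p\,n^{-\gamma/2}\ge c\sqrt p .$$
By Theorem C(b), $\varepsilon_n\not\to0$. ∎

### The statements about tail imbalance

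Since $\mathbb E\xi=0$,
$$\mu(t)=\int_0^\infty\Delta(u)\,\frac{\partial}{\partial u}\big[u(e^{-tu^2}-1)\big]\,du,$$
and the derivative is $O(\min(tu^2,1))$. Suppose that $u^\alpha\Delta(u)\to c_1\in\mathbb R$ with $2<\alpha<3$. Dominated convergence and integration by parts give
$$t^{-(\alpha-1)/2}\mu(t)\to-c_1\alpha\int_0^\infty v^{-\alpha}(1-e^{-v^2})\,dv\qquad(t\downarrow0).$$
By (6.1), $s^\alpha\kappa(s)$ converges to a positive multiple of $c_1^2$. This proves both statements made after Theorem A.
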